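\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
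\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Reachable states without analyticity]{Reachable states of semilinear heat equations without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of states reached by the equation $\p_ty=\Delta y+f(t,x,y)$ in a ball of $\R^d$ under boundary control. The nonlinearity need not be analytic and the states need not be small. When $f$ is globally Lipschitz in $y$, the reachable set is the image of the reachable space of the linear heat equation under an explicit bijection. When $f$ is smooth, with arbitrary growth, the states reached by regular controls form a Hilbert manifold, onto which the end-point map is a submersion. In dimension one, we identify the reachable space for any bounded potential $V(t,x)$ with a Bergman space of pseudo-analytic functions on a square, and we derive a similarity principle for the nonlinear equation. We also show that no nonconstant analytic function is reachable when $f=f(y)$ is smooth and nowhere analytic. The proofs rest on the exact decay rate of the trajectories that vanish at the final time, and on a $\bar\p$ equation borrowed from the scattering theory of KP-II.
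\end{abstract}
\maketitle

\textbf{2020 Mathematics Subject Classification:} 93B03, 93B05, 35K58, 30G20

\medskip
\textbf{Keywords:} reachable states; semilinear heat equation; limiting Carleman weight; Hilbert manifold; pseudo-analytic functions.

\tableofcontents

\section{Introduction}

Let $d\ge1$ and $T>0$, let $\Omega$ be the unit ball of $\R^d$, and put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\p\Omega$. We study the control system
\begin{align}
\p_ty&=\Delta y+f(t,x,y)&&\text{in }Q,\label{S1}\\
y&=u&&\text{on }\Sigma,\label{S2}\\
y(0)&=y_0&&\text{in }\Omega,\label{S3}
\end{align}
where the state $y$ and the control $u$ are real. The nonlinearity is either measurable and globally Lipschitz in $y$,
\begin{equation}\label{Lip}
f(\cdot,\cdot,0)\in L^2(Q),\qquad |f(t,x,y)-f(t,x,y')|\le L|y-y'|,
\end{equation}
or smooth with no restriction on its growth,
\begin{equation}\label{Smooth}
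f\in C^\infty([0,T]\times\overline\Omega\times\R).
\end{equation}
This covers for instance
\begin{enumerate}
\item the \emph{Allen--Cahn equation}, $f=y-y^3$, and the \emph{Fujita equation}, $f=y^2$;
\item the \emph{Arrhenius law}, $f=e^{-1/y}$ for $y>0$ and $f=0$ for $y\le0$;
\item the \emph{penalized obstacle problem}, $f=L\max(-y,0)$;
\item the heat equation with a \emph{rough potential}, $f=V(t,x)y$ with $V\in L^\infty(Q)$.
\end{enumerate}

Under \eqref{Lip}, any $y_0\in H^{-1}(\Omega)$ and $u\in L^2(\Sigma)$ give a unique solution in $L^2(Q)\cap C([0,T];H^{-1}(\Omega))$. The \emph{reachable set} is
\[
\cR_f:=\{y(T);\ u\in L^2(\Sigma)\}.
\]
By controllability to the trajectories (Lemma \ref{lem:traj}), it does not depend on $y_0$, and it is unchanged if $f$ is replaced by
\[
f_\delta:=\mathbf 1_{\{t>T-\delta\}}f,\qquad 0<\delta\le T.
\]

The linear space $\cR_0$ is made of analytic functions. Let
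\[
D:=\{z=a+ib;\ |a|+|b|<1\}\subset\C .
\]
We call a function $G$ on $D$ \emph{symmetric} if $G(\bar z)=\overline{G(z)}$, and we write $L^2_{\rm sym}$ for the real Hilbert space of symmetric functions in $L^2(D)$. For a symmetric $F\in L^4(D)$, we set
\[
A^2_F:=\{G\in L^2_{\rm sym};\ \p_{\bar z}G=F\overline G\text{ in }\mathcal D'(D)\}.
\]
Its elements are pseudo-analytic functions in the sense of Bers and Vekua \cite{Ve}. They are continuous and are determined by their restrictions to $(-1,1)$ (Lemma \ref{lem:sim}). The space $A^2:=A^2_0$ is the symmetric part of the Bergman space of $D$. After \cite{MRR,DE,HKT}, Hartmann and Orsoni \cite{HO} proved that
\begin{equation}\label{HO}
\cR_0=\{h_{|(-1,1)};\ h\in A^2\}\qquad\text{for }d=1.
\end{equation}
See \cite{Gl} for the corresponding cost, and \cite{SW} for nearly sharp inclusions when $d\ge2$.

For nonlinear equations, the results of \cite{LR,LRR,ELT,ETS} state that \emph{small analytic} functions are reachable when $f$ is \emph{analytic}. Our aim is to describe the whole reachable set without these restrictions.

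For $g\in\cR_0$, let $u_g$ be the control of minimal $L^2(\Sigma)$ norm that drives the linear heat equation from $0$ to $g$. Let $\Psi_\delta(g)$ be the final state of \eqref{S1}--\eqref{S3} with $f_\delta$ in place of $f$, $y_0=0$ and $u=u_g$. Thus one keeps the optimal linear control and turns the nonlinearity on at time $T-\delta$. Our first result is that this produces each reachable state exactly once.

\begin{theorem}\label{thm1}
Assume \eqref{Lip}. There is $\delta_0=\delta_0(d,T,L)>0$ such that for $0<\delta\le\delta_0$ the map $\Psi_\delta$ is a bijection from $\cR_0$ onto $\cR_f$. Moreover, the infimum $c(g)$ of the norms of the controls driving \eqref{S1}--\eqref{S3} from $y_0$ to $\Psi_\delta(g)$ satisfies
\[
C^{-1}(1+\|u_g\|_{L^2(\Sigma)})\le 1+c(g)\le C(1+\|u_g\|_{L^2(\Sigma)}),
\]
where $C$ does not depend on $g$.
\end{theorem}

Under \eqref{Smooth}, solutions may blow up, and we need bounded controls. Fix an integer $k>(d-1)/2$ and consider the Hilbert space
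\[
\cU:=\{u\in H^1(0,T;H^k(\p\Omega));\ u(0)=0\},
\]
where $H^k(\p\Omega)=\R^2$ if $d=1$. We take $y_0=0$; any $y_0\in C^\infty(\overline\Omega)$ reduces to this case on replacing $y$ by $y-y_0$. Let $\cO$ be the set of the controls $u\in\cU$ for which \eqref{S1}--\eqref{S3} has a bounded solution $y_u$, and let $E(u):=y_u(T)$.

\begin{theorem}\label{thm2}
Assume \eqref{Smooth}. Then $\cO$ is open, and $\cR:=E(\cO)$ has a structure of $C^\infty$ Hilbert manifold with the following properties.
\begin{enumerate}
\item The map $E:\cO\to\cR$ is a smooth submersion. In particular, the controls reaching a given state form a submanifold of $\cO$.
\item The inclusion $\cR\to L^\infty(\Omega)$ is smooth and its differential is injective. For \emph{every} $u\in E^{-1}(g)$, the tangent space $T_g\cR$ is the space of the states reached from $0$, with controls in $\cU$, by the equation
\[
\p_tw=\Delta w+\p_yf(t,x,y_u)\,w.
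\]
\end{enumerate}
\end{theorem}

So the end-point map has no singular point, the reachable set has no self-intersection, and the linearized reachable space depends only on the final state.

In dimension one, the reachable states can be described by complex analysis, although they are in general not even of class $C^2$.

\begin{theorem}\label{thm3}
Let $d=1$.
\begin{enumerate}
\item Let $f=V(t,x)y$ with $V\in L^\infty(Q)$. There is a symmetric function $F$, belonging to $L^p(D)$ for all $p<\infty$, such that
\[
\cR_f=\{G_{|(-1,1)};\ G\in A^2_F\}.
\]
\item Assume \eqref{Lip}, and let $g_0\in\cR_f$ and $\e>0$. Every $g\in\cR_f$ can be written on $(-1,1)$ as
\begin{equation}\label{simil}
g=g_0+\kappa h,\qquad h\in A^2,\qquad \|\kappa-1\|_{C^{1/2}([-1,1])}\le\e.
\end{equation}
Conversely, for every $h\in A^2$ there is such a $\kappa$ for which $g_0+\kappa h\in\cR_f$.
\end{enumerate}
\end{theorem}

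The coefficient $F$ is computed from the values of $V$ near $t=T$ by formula \eqref{defF}. The factor $\kappa$ cannot be removed: our last result shows that reaching a single analytic state forces the nonlinearity to be analytic.

\begin{proposition}\label{prop4}
Let $f\in C^\infty(\R)$, let $U\subset\R^d$ be open, and let $y$ be a locally bounded solution of $\p_ty=\Delta y+f(y)$ in $(0,T]\times U$. If $y(T,\cdot)$ is analytic near $x_0\in U$ and $\nabla y(T,x_0)\ne0$, then $f$ is analytic near $y(T,x_0)$. In particular, if $f$ is nowhere analytic, no nonconstant analytic function on $\Omega$ is reachable.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item The proofs in \cite{LR,LRR} use a Cauchy problem in the variable $x$, and those in \cite{ELT,ETS} use algebras of holomorphic functions. By Proposition \ref{prop4}, their conclusion, and not only their method, fails for an $f=f(y)$ which is smooth but not analytic at $0$. As for the linear case, \cite{ELT} extends \eqref{HO} to small holomorphic potentials, and \cite{ETS} gives inclusions for potentials holomorphic in $x$. We know of no earlier characterization for arbitrary bounded potentials.

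\item Our approach is to compare trajectories having the same final state. Their difference decays like $\exp(-(1-|x|^2)/(4(T-t)))$, and every source with that decay can be driven to zero. Since the two rates agree, the difference of the nonlinear terms is again an admissible source. This weight is due to Dard\'e and Ervedoza \cite{DE}. They pointed out that it is a limiting Carleman weight, and proved the statement on sources for $d=1$, with other powers of $T-t$. The matching decay estimate and the gain of $(T-t)^{1/2}$ in Theorem \ref{thm:null} are the new points.

\item The exponentially growing solutions of the heat operator, and their $\bar\p$ equation, come from the inverse scattering theory of KP-II \cite{ABF,Wi}. Section \ref{sec:dbar} adapts that construction through the Appell transform, which sends the final time to infinity.

\item We treat neither the gradient terms nor the higher order equations allowed in \cite{LRR}, and we use that $\Omega$ is a ball. For $d\ge2$, Theorem \ref{thm1} reduces the problem to $\cR_0$, which we do not determine.
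\end{enumerate}
\end{remark}

Section \ref{sec:ex} contains some applications. The weighted estimates are established in Section \ref{sec:null}. Section \ref{sec:dbar} deals with bounded potentials in dimension one. The three theorems are proved in Section \ref{sec:proofs}. The appendices contain two auxiliary controllability lemmas and the proof of Proposition \ref{prop4}.

\section{Examples}\label{sec:ex}

\subsection{The Allen--Cahn and Fujita equations}
For these equations, the works quoted above concern a neighborhood of $0$. Theorem \ref{thm2} applies around any bounded trajectory, however close to blow-up. As a submersion has a local section through each point, we obtain the following form of local exact controllability.

\begin{corollary}
Assume \eqref{Smooth} and let $u\in\cO$. There are a neighborhood $U$ of $E(u)$ in $\cR$ and a smooth map $\Xi:U\to\cO$ such that $\Xi(E(u))=u$ and $E(\Xi(g))=g$ for all $g\in U$.
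\end{corollary}

Hence, if two controls reach the same state, what is reached by slightly perturbing one of them is also reached by slightly perturbing the other.

\subsection{The Arrhenius law}
This nonlinearity satisfies \eqref{Lip} and \eqref{Smooth}, and it is flat at $0$. Nevertheless, by Proposition \ref{prop4}, the function $\lambda x_1$ is not reachable for any $\lambda\ne0$. When $d=1$, Theorem \ref{thm3} with $g_0=0$ shows that it becomes reachable, as does every element of $A^2$, after multiplication by a suitable function arbitrarily close to $1$.

\subsection{Point observations of a reachable state}
The factor $\kappa$ in \eqref{simil} does not vanish if $\e<1$. This gives the next statement, which applies to the penalized obstacle problem and to rough potentials.

\begin{corollary}
Let $d=1$, assume \eqref{Lip}, and let $Z\subset(-1,1)$. A state $g_0\in\cR_f$ is determined within $\cR_f$ by its values on $Z$ if and only if no nonzero element of $A^2$ vanishes on $Z$.
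\end{corollary}

\section{Trajectories vanishing at the final time}\label{sec:null}

\subsection{Statement of the weighted estimates}
We write $P=\p_t-\Delta$ and $P^*=-\p_t-\Delta$, and $\|\cdot\|$ stands for the norm of $L^2(Q)$ or of $L^2(\Sigma)$. We first recall some standard facts \cite{LM}. Let $V\in L^\infty(Q)$, $q\in L^2(Q)$, $u\in L^2(\Sigma)$ and $y(0)\in H^{-1}(\Omega)$. The problem
\begin{equation}\label{lin}
Py=Vy+q\ \text{ in }Q,\qquad y=u\ \text{ on }\Sigma
\end{equation}
has a unique solution by transposition, in $L^2(Q)\cap C([0,T];H^{-1}(\Omega))$. If
\begin{equation}\label{adj}
P^*\varphi=V\varphi\ \text{ in }Q,\qquad \varphi=0\ \text{ on }\Sigma,\qquad\varphi(T)\in H^1_0(\Omega),
\end{equation}
then
\begin{equation}\label{dual}
\langle y(T),\varphi(T)\rangle-\langle y(0),\varphi(0)\rangle=\iint_Qq\varphi-\iint_\Sigma u\,\p_\nu\varphi .
\end{equation}
When $V=0$ and $y(0)=0$, we write $y=\sB u+\sS q$. The operators $\sB$ and $\sS$ are compact into $L^2(Q)$.

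The Carleman estimate of Fursikov and Imanuvilov \cite{FI}, together with the smoothing effect, gives for the solutions of \eqref{adj}
\begin{equation}\label{obs}
\|\varphi(t_1)\|_{H^1_0}\le e^{C/(t_2-t_1)}\|\p_\nu\varphi\|_{L^2((t_1,t_2)\times\p\Omega)},\qquad 0\le t_1<t_2\le T,
\end{equation}
where $C$ depends only on $d$, $T$ and a bound for $\|V\|_{L^\infty}$.

A solution of \eqref{lin} with $y(0)=y(T)=0$ will be called a \emph{null trajectory}. We put
\[
\cN:=\{u\in L^2(\Sigma);\ (\sB u)(T)=0\},\qquad \cM:=\cN^\perp=\{u_g;\ g\in\cR_0\},
\]
and
\[
s:=T-t,\qquad\psi:=\frac{1-|x|^2}{4s},\qquad\rho:=e^\psi .
\]
The functions $s_\e$ and $\rho_\e$ are defined in the same way with $T+\e$ in place of $T$.

\begin{theorem}\label{thm:null}
\begin{enumerate}
\item There is $C=C(d)$ such that every null trajectory of \eqref{lin} with $V=0$ satisfies
\begin{equation}\label{decay}
\|\rho_\e y\|\le C(\|u\|+\|s_\e\rho_\e q\|)\qquad\text{for all }\e>0.
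\end{equation}
\item If $V\in L^\infty(Q)$ and $q=0$, every null trajectory satisfies $\rho y\in L^2(Q)$.
\item If $\rho q\in L^2(Q)$, there is a unique $\cK q\in\cM$ such that $\cG q:=\sB\cK q+\sS q$ vanishes at time $T$. For some $C_0=C_0(d,T)$,
\begin{equation}\label{source}
\|\cK q\|+\|\rho\,\cG q\|\le C_0\|s^{1/2}\rho q\| .
\end{equation}
\end{enumerate}
\end{theorem}

The caloric functions $s^{-d/2}e^{(|x|^2-R^2)/4s}\cos(Rx_1/2s)$, $R>1$, show that the exponential rate is optimal. We shall deduce both \eqref{decay} and \eqref{source} from a single inequality.

\subsection{A multiplier inequality in a cone}
The Appell variables $\sigma=1/s$, $X=x/s$ map $Q$ into the cone $\{|X|<\sigma\}$, and $d\sigma\,dX=s^{-d-2}dt\,dx$. Let
\[
\mathsf H_\pm:=\pm\p_\sigma-\Delta_X-\tfrac14 .
\]
We have $\p_\sigma=s^2\p_t-s\,x\cdot\nabla_x$ and $\nabla_X=s\nabla_x$, while
\[
\rho P\rho^{-1}=\p_t-s^{-1}\big(x\cdot\nabla+\tfrac d2\big)-\Delta-\tfrac1{4s^2}.
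\]
This formula and its transpose give
\begin{equation}\label{appell}
\mathsf H_+(s^{d/2}\rho y)=s^{d/2+2}\rho Py,\qquad \mathsf H_-(s^{d/2}\rho^{-1}\varphi)=s^{d/2+2}\rho^{-1}P^*\varphi .
\end{equation}

\begin{lemma}\label{lem:mult}
Let $v$ be smooth in $\{|X|\le\sigma\}$ and vanish for $|X|=\sigma$ and for $\sigma\le6$. Assume that $\sigma\int_{|X|<\sigma}(v^2+|\nabla v|^2)\,dX\to0$ as $\sigma\to\infty$. Let $p=\mathsf H_\pm v$, $\gamma\in\{0,1\}$ and $\beta=\sigma^{1-\gamma}-\sigma^{-1-\gamma}|X|^2$. Then, for some $C=C(d)$,
\begin{multline}\label{mult}
\iint\sigma^{-1-\gamma}(v^2+|\nabla v|^2)\le C\iint\big(\beta p^2+\sigma^{-\gamma}|p|(|v|+|\nabla v|)\big)\\
+C\int\sigma^{-\gamma}\int_{|X|=\sigma}|\p_\nu v|^2\,dS\,d\sigma .
\end{multline}
\end{lemma}

\begin{proof}
Put $e=|\nabla v|^2-v^2/4$ and $\alpha=\frac12(\pm\beta_\sigma-\Delta\beta)-\sigma^{-1-\gamma}$. We have
\[
0\le\beta\le\sigma,\qquad|\nabla\beta|+|\alpha|\le C\sigma^{-\gamma},\qquad\nabla^2\beta=-2\sigma^{-1-\gamma}I
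\]
for $\sigma\ge6$. On $|X|=\sigma$ we have $\beta=0$ and $\p_\nu\beta=-2\sigma^{-\gamma}$. Integrate by parts over $\{\sigma<R\}$. Up to terms on $\{\sigma=R\}$, which tend to $0$ as $R\to\infty$,
\begin{align*}
\pm\iint p\,\beta v_\sigma&=\iint\big(\beta v_\sigma^2\pm v_\sigma\nabla\beta\cdot\nabla v\mp\tfrac12\beta_\sigma e\big),\\
-\iint p\,\nabla\beta\cdot\nabla v&=\iint\big(\mp v_\sigma\nabla\beta\cdot\nabla v+2\sigma^{-1-\gamma}|\nabla v|^2+\tfrac12e\Delta\beta\big)\\
&\qquad-\int\sigma^{-\gamma}\int_{|X|=\sigma}|\p_\nu v|^2,\\
\iint p\,\alpha v&=\iint\big(\alpha e-\tfrac12(\pm\alpha_\sigma+\Delta\alpha)v^2\big).
\end{align*}
Add these identities. The mixed terms cancel, and the coefficient of $e$ is $-\sigma^{-1-\gamma}$. Since $\beta_{\sigma\sigma}\le0$,
\[
\pm\alpha_\sigma+\Delta\alpha=\tfrac12\beta_{\sigma\sigma}\pm(1+\gamma)\sigma^{-2-\gamma}\le2\sigma^{-2-\gamma}.
\]
The sum of the interior integrands on the right is therefore at least
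\[
\beta v_\sigma^2+\sigma^{-1-\gamma}\Big(|\nabla v|^2+\big(\tfrac14-\tfrac1\sigma\big)v^2\Big).
\]
We conclude with $\sigma\ge6$ and $|p\beta v_\sigma|\le\beta v_\sigma^2+\beta p^2/4$.
\end{proof}

By density, \eqref{mult} also holds, without boundary term, when $v,v_\sigma,\nabla^2v\in L^2$ and $v$ has compact support in $\{|X|<\sigma,\ \sigma>6\}$.

\subsection{Application to the heat equation}
\begin{proof}[Proof of Theorem \ref{thm:null}]
\emph{Step 1: a boundary layer.} Let $\mathcal L=\{2\le\psi\le3\}\cap Q$. We claim that any $y=\sB u+\sS q$ satisfies
\begin{equation}\label{layer}
\|y\|^2+\iint_{\mathcal L}\big(s^{-1}y^2+s|\nabla y|^2\big)\le C(\|u\|^2+\|sq\|^2),
\end{equation}
with $C$ independent of $T$. It is enough to consider smooth compactly supported $u$ and $q$. The function $\zeta=s(1-e^{-\psi})$ is nonnegative, satisfies $\zeta=0$ and $\p_\nu\zeta=-1/2$ on $\Sigma$, and
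\[
P^*\zeta=1-\Big(1+\psi-\frac d2\Big)e^{-\psi}+\frac{|x|^2}{4s}e^{-\psi}\ge\frac13+\frac{|x|^2}{4s}e^{-\psi}.
\]
Multiplying $P(y^2)=2yq-2|\nabla y|^2$ by $\zeta$, we find
\[
\iint_Q\big(y^2P^*\zeta+2\zeta|\nabla y|^2\big)\le\tfrac12\|u\|^2+2\|y\|\,\|sq\|.
\]
On $\mathcal L$ we have $\zeta\ge s/2$ and $s^{-1}\le|x|^2s^{-1}+12$. This proves \eqref{layer}.

\emph{Step 2: proof of (1).} Extend $y,u,q$ by zero for $t\notin(0,T)$ and rename $T+\e$ as $T$. We then have to prove \eqref{decay} for $\e=0$, knowing that $y$ vanishes near $t=T$.

Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$, and put $v=s^{d/2}\rho\chi(\psi)y$. Its support is a compact subset of $\{|X|<\sigma,\ \sigma\ge8\}$, so that interior regularity allows us to use \eqref{mult}. By \eqref{appell}, $\mathsf H_+v=p_1+p_2$ with
\[
p_1=s^{d/2+2}\rho\chi(\psi)q,\qquad p_2=s^{d/2+2}\rho\,[P,\chi(\psi)]y .
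\]
We take $\gamma=1$, so that $\beta=1-|x|^2$. The function $p_2$ is supported in $\mathcal L$, where
\[
\beta\le12s,\qquad|p_2|+|v|+|\nabla_Xv|\le Cs^{d/2}(|y|+s|\nabla y|).
\]
Its contribution to \eqref{mult} is thus at most $C\iint_{\mathcal L}(s^{-1}y^2+s|\nabla y|^2)\,dt\,dx$. The contribution of $p_1$ is handled by Young's inequality, since $\iint p_1^2\,d\sigma\,dX\le C\|s\rho q\|^2$. The left side of \eqref{mult} dominates $\|\rho\chi(\psi)y\|^2$, and $\rho\le e^3$ where $\chi(\psi)\neq1$. With \eqref{layer}, this gives (1).

\emph{Step 3: proof of (2).} Apply \eqref{decay} with $q=Vy$ and $\e\le1$. For any $s_1>0$,
\[
\|s_\e\rho_\e Vy\|\le s_1\|V\|_{L^\infty}\|\rho_\e y\|+(T+1)e^{1/(4s_1)}\|Vy\|.
\]
For small $s_1$ the first term is absorbed. Then let $\e\to0$.

\emph{Step 4: proof of (3).} Let $\varphi$ solve \eqref{adj} with $V=0$, where $\varphi(T)$ is a finite sum of Dirichlet eigenfunctions. Let $s_0=\min(T,1/6)$, and let $\vartheta(s)$ be a smooth cutoff equal to $1$ for $s\le s_0/2$ and to $0$ for $s\ge s_0$. Put $v=\vartheta s^{d/2}\rho^{-1}\varphi$. As $\varphi$ is smooth and $\varphi=O(1-|x|^2)=O(s\psi)$, we have $|v|+|\nabla_Xv|=O(s^{d/2+1})$. Hence Lemma \ref{lem:mult} applies, with $p=\mathsf H_-v$ and $\gamma=0$.

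The left side of \eqref{mult} dominates $\|\vartheta s^{-1/2}\rho^{-1}\varphi\|^2$, and the boundary integral equals $\iint_\Sigma\vartheta^2s|\p_\nu\varphi|^2$. The function $p$ is supported in $s_0/2\le s\le s_0$. By \eqref{obs}, $\|\varphi(t)\|_{H^1_0}\le C\|\p_\nu\varphi\|$ whenever $s\ge s_0/2$. Therefore
\[
\|s^{-1/2}\rho^{-1}\varphi\|\le C\|\p_\nu\varphi\|.
\]
By \eqref{dual}, these functions $\p_\nu\varphi$ form a dense subspace of $\cM$. The linear form $\p_\nu\varphi\mapsto\iint_Qq\varphi$ is thus represented by some $\cK q\in\cM$ with $\|\cK q\|\le C\|s^{1/2}\rho q\|$, and \eqref{dual} gives $(\cG q)(T)=0$. Uniqueness holds because $\cM\cap\cN=\{0\}$. The bound for $\rho\,\cG q$ follows from \eqref{decay} as $\e\to0$.
\end{proof}

\section{Correspondence between reachable states and pseudo-analytic functions}\label{sec:dbar}

In this section $d=1$. For $0<\delta\le\min(1,T)$, let $\cV_\delta$ be the set of real potentials with $|V|\le L$ that vanish for $s>\delta$. We view them as functions of $(s,x)\in(0,\infty)\times\R$, equal to zero for $|x|>1$. The constants $C$ depend only on $T$ and $L$.

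\begin{proposition}\label{prop:vekua}
If $\delta$ is small enough, depending on $T$ and $L$, one can associate with each $V\in\cV_\delta$ a symmetric function $F=F_V\in\bigcap_{p<\infty}L^p(D)$ and an operator $\mathsf R_V:L^2_{\rm sym}\to L^2(\Sigma)$ such that
\begin{enumerate}
\item $\|F_V\|_{L^4}\le C\delta^{1/4}$ and $\|\mathsf R_V\|\le C$;
\item every state reached from $0$ by $Py=Vy$ is the restriction of an element of $A^2_F$;
\item for $G\in A^2_F$, the control $\mathsf R_VG$ drives this equation from $0$ to $G_{|(-1,1)}$;
\item if $V_n\in\cV_\delta$ and $V_n\to V$ a.e., then $F_{V_n}\to F_V$ in $L^4(D)$ and $\mathsf R_{V_n}\to\mathsf R_V$ strongly.
\end{enumerate}
\end{proposition}

The proof requires four lemmas. The Cauchy transform
\[
\sC q(z)=\frac1\pi\int_D\frac{q(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is a right inverse of $\p_{\bar z}$ and preserves symmetry. It is bounded from $L^p(D)$ to $W^{1,p}(D)$ for $1<p<\infty$, hence from $L^{4/3}(D)$ to $L^2(D)$ and from $L^4(D)$ to $C^{1/2}(\overline D)$; see \cite{Ve}. The first lemma is the classical similarity principle.

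\begin{lemma}\label{lem:sim}
Each $G\in A^2_F$ has the form $G=e^\omega h$, with $h\in A^2$, $\omega$ symmetric and $\|\omega\|_{C^{1/2}}\le C\|F\|_{L^4}$. The space $A^2_F$ is closed in $L^2_{\rm sym}$, and convergence in it implies locally uniform convergence.
\end{lemma}

\begin{proof}
The function $G-\sC(F\overline G)$ is holomorphic, so $G\in W^{1,4/3}_{\rm loc}$. Let $\omega=\sC(F\overline G/G)$, the quotient being $0$ where $G=0$. The product rule gives $\p_{\bar z}(e^{-\omega}G)=0$. The mean value property for $h$ then bounds $G$ on compact sets by its $L^2$ norm. Finally, the equation passes to $L^2$ limits.
\end{proof}

Let $\Gamma(s,x)=(4\pi s)^{-1/2}e^{-x^2/4s}$ and $e_z(s,x)=\Gamma(s,x-z)$ for $z=a+ib\in\C$. We introduce the kernel
\begin{equation}\label{defK}
K_z(s,x;s',x')=\mathbf 1_{s>s'}\Gamma(s-s',x-x')-\frac1{4\pi s'}\int_{-|b|}^{|b|}\frac{e_{a+i\eta}(s,x)}{e_{a+i\eta}(s',x')}\,d\eta .
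\end{equation}
It is real, $K_{\bar z}=K_z$, and the second term solves the heat equation in $(s,x)$. We look for a solution $\varphi_z=e_zm_z$ of
\begin{equation}\label{jost}
\varphi_z(s,x)=e_z(s,x)+\iint K_z(s,x;s',x')(V\varphi_z)(s',x')\,ds'dx'.
\end{equation}

\begin{lemma}\label{lem:jost}
For small $\delta$, equation \eqref{jost} has a unique solution with $m_z$ bounded. We have $|m_z|\le2$, $\varphi_{\bar z}=\overline{\varphi_z}$, $(\p_s-\p_x^2)\varphi_z=V\varphi_z$ for $s>0$, and
\begin{equation}\label{mbound}
|m_z-1|\le C\min\big(\delta^{1/4}s^{1/4},\ \delta^{1/12}|b|^{-1/3}s^{7/12}\big).
\end{equation}
If $m^\e_z$ corresponds to $V^\e=V\mathbf 1_{s>\e}$, then $|m_z^\e-m_z|\le C\e^{1/2}$.
\end{lemma}

\begin{proof}
Let $\tau=1/s'-1/s$. For $\tau>0$, a Gaussian integration gives
\[
\Gamma(s-s',x-x')=\frac1{4\pi s'}\int_\R\frac{e_{a+i\eta}(s,x)}{e_{a+i\eta}(s',x')}\,d\eta .
\]
So, up to its sign, $K_z$ is this integral restricted to $\{\eta;\ (\eta^2-b^2)\tau>0\}$, for either sign of $\tau$. Note that
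\[
|e_{a+i\eta}/e_z|=e^{(\eta^2-b^2)/4s},\qquad|\eta^2-b^2|\ge\big||\eta|-|b|\big|\max\big(\big||\eta|-|b|\big|,|b|\big).
\]
Hence $k_z:=K_z\,e_z(s',x')/e_z(s,x)$ satisfies, for $1/2\le\theta<1$,
\[
|k_z|\le\frac1{4\pi s'}\int_\R e^{-|\eta^2-b^2||\tau|/4}d\eta\le\frac C{s'}\min\Big(\frac1{|\tau|^{1/2}},\frac1{|b\tau|}\Big)\le\frac{C|b|^{1-2\theta}}{s'|\tau|^\theta}.
\]
Setting $s'=rs$, we obtain for $0<\theta'\le\theta$
\[
\iint|k_zV|\,ds'dx'\le C|b|^{1-2\theta}s^\theta\int_0^{\delta/s}\frac{r^{\theta-1}\,dr}{|1-r|^\theta}\le C_{\theta,\theta'}|b|^{1-2\theta}s^{\theta-\theta'}\delta^{\theta'}.
\]
Equation \eqref{jost} reads $m_z=1+\iint k_zVm_z$. The choice $\theta=\theta'=1/2$ shows that the integral operator has norm at most $C\delta^{1/2}$ on bounded functions, so the Neumann series converges. The same bound with $\e$ in place of $\delta$ gives the last assertion. The choices $(\theta,\theta')=(1/2,1/4)$ and $(2/3,1/12)$ give \eqref{mbound}.

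The symmetry follows from uniqueness. The differential equation is clear from \eqref{defK} for $V^\e$, and it passes to the limit.
\end{proof}

For real $z$, the function $\varphi_z$ is the fundamental solution of the adjoint equation with pole at $(t,x)=(T,z)$. The next lemma shows that its extension to complex $z$ is pseudo-analytic.

\begin{lemma}\label{lem:dbar}
The limit
\begin{equation}\label{defF}
F(z):=\lim_{\e\to0}\frac{\sgn b}{4\pi i}\int_\e^\delta\int_{-1}^1V(s,x)\,m_z(s,x)\,e^{ib(x-a)/s}\,\frac{dx\,ds}s
\end{equation}
exists in $L^p(D)$ for all $p<\infty$. It is symmetric, $\|F\|_{L^4}\le C\delta^{1/4}$, and for all $(s,x)$
\begin{equation}\label{dbar}
\p_{\bar z}\varphi_z(s,x)=F(z)\,\overline{\varphi_z(s,x)}\qquad\text{in }\mathcal D'(D).
\end{equation}
\end{lemma}

\begin{proof}
The symmetry is clear, so let $b>0$. Write $m_z=1+(m_z-1)$. By \eqref{mbound}, the second term gives an absolutely convergent integral, bounded by $C\delta^{1/2}$. We split the first one into the pieces
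\[
F_\lambda(z)=\int_{\lambda/2}^\lambda\hat V(s,b/s)e^{-iab/s}\frac{ds}s=\int_{b/\lambda}^{2b/\lambda}\hat V(b/\xi,\xi)e^{-ia\xi}\frac{d\xi}\xi,\qquad\lambda=2^{-j}\delta,
\]
where $\hat V(s,\xi)=\int V(s,x)e^{i\xi x}dx$. Clearly $|F_\lambda|\le C$. Plancherel's theorem in $a$, the substitution $b=s\xi$, and Plancherel's theorem in $\xi$ give
\[
\int_\lambda^\infty\int_\R|F_\lambda|^2\,da\,db\le2\pi\int_{\lambda/2}^\lambda\int_1^\infty|\hat V(s,\xi)|^2\frac{d\xi}\xi\,ds\le C\lambda .
\]
The set $D\cap\{|b|<\lambda\}$ has area $O(\lambda)$. Hence $\|F_\lambda\|_{L^p(D)}\le C\lambda^{1/p}$ for $2\le p<\infty$. The same bounds hold for $V^\e$, uniformly in $\e$. This proves the convergence and the estimate of $F$. It also shows that $F^\e\to F$ in $L^p(D)$, where $F^\e$ is the function \eqref{defF} associated with $V^\e$ and $m_z^\e$.

By Lemma \ref{lem:jost}, it is therefore enough to prove \eqref{dbar} when $V$ vanishes near $s=0$. On bounded functions on the compact support of $V$, the operator $I-K_zV$ is then invertible. It is locally Lipschitz in $z$, and smooth for $b\ne0$. So is $z\mapsto\varphi_z(s,x)$, and it suffices to check \eqref{dbar} for $b\ne0$. The second term of \eqref{defK} equals
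\[
-\frac{\sgn b}{4\pi is'}\int_{\bar z}^z\frac{e_\zeta(s,x)}{e_\zeta(s',x')}\,d\zeta,\qquad\text{whence}\qquad\p_{\bar z}K_z=\frac{\sgn b}{4\pi is'}\,\frac{e_{\bar z}(s,x)}{e_{\bar z}(s',x')}.
\]
Since $e_z/e_{\bar z}=e^{ib(x-a)/s}$ and $K_z=K_{\bar z}$, differentiating \eqref{jost} yields
\[
\p_{\bar z}\varphi_z=F(z)e_{\bar z}+K_{\bar z}V\p_{\bar z}\varphi_z .
\]
By uniqueness, $\p_{\bar z}\varphi_z=F(z)\varphi_{\bar z}$.
\end{proof}

\begin{lemma}\label{lem:HS}
For each $s>0$, the functions $z\mapsto\p_x\varphi_z(s,\pm1)$ belong to $A^2_F$. Moreover,
\[
|\p_x(\varphi_z-e_z)(s,\pm1)|\le C\delta^{1/12}M(s,z),
\]
where $M\in L^2((0,T)\times D)$ depends neither on $V$ nor on $\delta$.
\end{lemma}

\begin{proof}
By interior parabolic regularity \cite{LSU}, $\p_x\varphi_z$ is locally H\"older continuous in $(s,x)$, with bounds uniform in $z\in D$ and $V\in\cV_\delta$. The first assertion follows from \eqref{dbar} by taking difference quotients in $x$.

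We prove the estimate at $x=1$; the other endpoint is similar. Let
\[
\ell=\tfrac12\min(s^{1/2},s/|z-1|),\qquad R=[s-\ell^2,s]\times[1-\ell,1+\ell].
\]
On $R$, the time variable is at least $3s/4$ and the exponent of $e_z$ varies by $O(1)$. The function $r=\varphi_z-e_z$ solves $(\p_s-\p_x^2)r=V\varphi_z$. The scaled interior gradient estimate and \eqref{mbound} give
\begin{align*}
|\p_xr(s,1)|&\le C\ell^{-1}\Big(\sup_R|r|+\ell^2\sup_R|V\varphi_z|\Big)\\
&\le C\ell^{-1}\delta^{1/12}|b|^{-1/3}s^{7/12}|e_z(s,1)|.
\end{align*}
Here we used that $\ell^2\le s$, and that $V=0$ on $R$ unless $s\le2\delta$. Put $c=1-a$, so that $|b|<c<2$ in $D$. Then
\[
|\p_xr(s,1)|^2\le C\delta^{1/6}|b|^{-2/3}\big(s^{-5/6}+c^2s^{-11/6}\big)e^{-(c^2-b^2)/2s}.
\]
The first term is integrable on $(0,T)\times D$. The integral of the second one in $s$ is at most a multiple of $|b|^{-2/3}c^2(c^2-b^2)^{-5/6}$. The integral of this function over $|b|<c$ is a multiple of $c^{2/3}$, which is bounded.
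\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vekua}]
\emph{Step 1: double layers.} For $\mu=(\mu_+,\mu_-)\in L^2(0,T)^2$, define on $(0,T)\times\R$
\[
Y^\mu(t,x)=-\sum_\pm\int_0^t\mu_\pm(t')\,\p_x\Gamma(t-t',x\mp1)\,dt',\qquad y^\mu=Y^\mu+\Gamma*(Vy^\mu),
\]
where $\Gamma*$ is the Duhamel operator. Thus $(P-V)y^\mu=-\sum_\pm\mu_\pm\delta'_{\pm1}$, with $\delta_{\pm1}$ the Dirac masses at $\pm1$.

The function $-\p_x\Gamma(\cdot,x)$ has the sign of $x$, and its Laplace transform is $\frac12\sgn(x)e^{-\sqrt\lambda|x|}$. For the norm $\sup_x\|e^{-\lambda t}y(\cdot,x)\|_{L^2(0,T)}$, the operator $y\mapsto\Gamma*(Vy)$ has norm at most $L/\lambda$. Hence $y^\mu$ is well defined. By the jump relation, its restriction to $Q$ is the solution of $Py=Vy$, $y(0)=0$, with boundary values
\[
u_\pm=\mp\tfrac12\mu_\pm+(\mathsf T\mu)_\pm,
\]
where $\mathsf T$ has norm $O(e^{-2\sqrt\lambda}+L/\lambda)$ in $L^2(e^{-2\lambda t}dt)$. Taking $\lambda$ large, we see that $\mathsf U_V:\mu\mapsto u$ is an isomorphism, bounded uniformly in $V$.

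\emph{Step 2: extension of the final state.} For $\mu\in C_c^\infty(0,T)^2$, put
\[
\cE\mu(z)=\sum_\pm\int_0^T\mu_\pm(t)\,\p_x\varphi_z(T-t,\pm1)\,dt ,
\]
and define $\cE_0$ likewise with $e_z$. By Lemma \ref{lem:HS}, $\cE\mu\in A^2_F$. For real $a$, the function $\varphi_a$ has Gaussian decay and lies in $H^1_sL^2_x\cap L^2_sH^2_x$ on compact subintervals of $s>0$. Using it as a test function, we get
\[
\frac d{dt}\int_\R y^\mu(t,x)\varphi_a(T-t,x)\,dx=\sum_\pm\mu_\pm(t)\,\p_x\varphi_a(T-t,\pm1).
\]
The function $y^\mu$ is bounded and is continuous near $t=T$, and $m_a\to1$ uniformly as $s\to0$. Integration in $t$ gives
\begin{equation}\label{trace}
y^\mu(T,a)=\cE\mu(a),\qquad-1<a<1 .
\end{equation}
Consider first $V=0$. By \eqref{HO}, Step 1 and the closed graph theorem, $\cE_0$ extends to a bounded operator from $L^2(0,T)^2$ \emph{onto} $A^2$. By Lemma \ref{lem:HS}, $\cE-\cE_0$ has Hilbert--Schmidt norm at most $C\delta^{1/12}$. So $\cE$ extends to a bounded operator with values in $A^2_F$. By Lemma \ref{lem:sim}, \eqref{trace} persists for all $\mu$. This proves (2).

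\emph{Step 3: surjectivity.} Let $\mathcal I$ be a bounded right inverse of $\cE_0$, and let $\Pi$ be the orthogonal projection of $L^2_{\rm sym}$ onto $A^2$. For small $\delta$ we have $\|\Pi\cE\mathcal I-I\|\le1/2$ on $A^2$. Moreover, for $G\in A^2_F$,
\[
\|G-\Pi G\|_{L^2}\le\|\sC(F\overline G)\|_{L^2}\le C\|F\|_{L^4}\|G\|_{L^2}\le\tfrac12\|G\|_{L^2},
\]
so $\Pi$ is injective on $A^2_F$. Given $G\in A^2_F$, the density $\mu=\mathcal I(\Pi\cE\mathcal I)^{-1}\Pi G$ satisfies $\Pi\cE\mu=\Pi G$, hence $\cE\mu=G$. Items (1) and (3) follow with
\[
\mathsf R_V=\mathsf U_V\mathcal I(\Pi\cE\mathcal I)^{-1}\Pi .
\]

\emph{Step 4: continuity.} Let $V_n\to V$ a.e. Dominated convergence in each term of the Neumann series shows that the functions $m_z$ converge pointwise, and that $\mathsf U_{V_n}\to\mathsf U_V$ strongly. Dominated convergence in each piece of the proof of Lemma \ref{lem:dbar} gives $F_{V_n}\to F_V$ in $L^4$. By the uniform H\"older bounds, the functions $\p_x\varphi_z$ converge pointwise. Lemma \ref{lem:HS} then shows that the operators $\cE-\cE_0$ converge in Hilbert--Schmidt norm. This proves (4).
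\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec:proofs}

We often omit the variables $t,x$ in $f$.

\subsection{Lipschitz nonlinearities}
Let $E_\delta(u)$ be the final state for the nonlinearity $f_\delta$ and the initial state $0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The equations with $f$ and $f_\delta$ agree on $(T-\delta,T)$. By Lemma \ref{lem:traj} on this interval, if one of the two systems reaches a state with a control $u$, the other one reaches it with a control of norm at most $C(1+\|u\|)$. It is therefore enough to prove the following claim: for each $u\in L^2(\Sigma)$ there is a unique $u'\in\cM$ with $E_\delta(u')=E_\delta(u)$, and $\|u'\|\le C\|u\|$. We take $\delta\le T$ such that $C_0L\delta^{1/2}\le1/2$.

\emph{Existence.} Let $y$ be the trajectory associated with $u$, and write $u=\mu+n$ with $\mu\in\cM$, $n\in\cN$. Put $N(w)=f_\delta(y+w)-f_\delta(y)$. Then $N(0)=0$ and
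\[
\|s^{1/2}\rho(N(w)-N(w'))\|\le L\delta^{1/2}\|\rho(w-w')\|.
\]
By \eqref{decay}, $\|\rho\,\sB n\|\le C\|n\|$. By \eqref{source}, the map $w\mapsto-\sB n+\cG N(w)$ is a $\frac12$-contraction of $\rho^{-1}L^2(Q)$. Its fixed point satisfies
\[
Pw=N(w),\qquad w(0)=w(T)=0,\qquad\|\rho w\|\le C\|n\|.
\]
So $y+w$ is a trajectory with the same final state as $y$. Its control is $u'=\mu+\cK N(w)\in\cM$, and $\|u'\|\le C\|u\|$.

\emph{Uniqueness.} Let $w$ be the difference of two trajectories with controls in $\cM$ and the same final state. It is a null trajectory of $Pw=Vw$, for some $V$ with $|V|\le L\mathbf 1_{s<\delta}$. Theorem \ref{thm:null} (2) gives $\rho w\in L^2(Q)$. As the control of $w$ lies in $\cM$, Theorem \ref{thm:null} (3) gives $w=\cG(Vw)$. Hence $\|\rho w\|\le\frac12\|\rho w\|$. So $w=0$, and its control $\cK(Vw)$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
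Since $\cR_f=\cR_{f_\delta}$, item (1) is contained in Proposition \ref{prop:vekua}.

For (2), take $\delta$ small. The difference of two trajectories for $f_\delta$ solves $Pw=Vw$ with $V\in\cV_\delta$. So $g-g_0$ is the restriction of an element of $A^2_{F_V}$. Lemma \ref{lem:sim} gives \eqref{simil}, with $\kappa=e^\omega$ and $\|\kappa-1\|_{C^{1/2}}\le C\delta^{1/4}$.

Conversely, let $h\in A^2\setminus\{0\}$, the case $h=0$ being trivial. For $V\in\cV_\delta$, the equation
\[
\kappa=1+\sC\big(F_V\,\overline\kappa\,\overline h/h\big)
\]
has a unique bounded solution $\kappa_V$, by contraction. It is symmetric, $\|\kappa_V-1\|_{C^{1/2}}\le C\delta^{1/4}$, and $\kappa_Vh\in A^2_{F_V}$. Let $w_V$ be the solution of $Pw=Vw$, $w(0)=0$, with control $\mathsf R_V(\kappa_Vh)$. Then $w_V(T)=\kappa_Vh$.

These controls are bounded, so the functions $w_V$ stay in a compact subset of $L^2(Q)$. By Proposition \ref{prop:vekua} (4), $w_{V_n}\to w_V$ in $L^2(Q)$ whenever $V_n\to V$ a.e. Let $y$ be a trajectory for $f_\delta$ going from $0$ to $g_0$, and put
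\begin{equation}\label{Veta}
N(w)=f_\delta(y+w)-f_\delta(y),\qquad V_\eta(w)=\frac{N(w)\,w}{w^2+\eta^2},\qquad\eta>0 .
\end{equation}
Then $V_\eta(w)\in\cV_\delta$ and $|V_\eta(w)w-N(w)|\le L\eta$. By Schauder's theorem, the map $w\mapsto w_{V_\eta(w)}$ has a fixed point in $L^2(Q)$.

Let $\eta\to0$ along a subsequence for which the fixed points converge in $L^2(Q)$, their controls converge weakly, and the factors $\kappa$ converge uniformly. The limit satisfies $Pw=N(w)$, $w(0)=0$ and $w(T)=\kappa h$, with the same bound on $\kappa$. Thus $y+w$ reaches $g_0+\kappa h$.
\end{proof}

\subsection{Smooth nonlinearities}
We now assume \eqref{Smooth}. We use polar coordinates $x=r\theta$, write $H^k=H^k(\p\Omega)$, and introduce
\[
\cA:=L^\infty_r\big(0,1;H^1(0,T;H^k)\big)\subset L^\infty(Q).
\]
This space is an algebra. By Moser's inequality
\begin{equation}\label{moser}
\|f(t,r\,\cdot,v)\|_{H^k}\le C(\|v\|_{L^\infty})(1+\|v\|_{H^k})
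\end{equation}
and the chain rule, the maps $y\mapsto\p_y^jf(y)$ are bounded on bounded subsets of $\cA$. By Taylor's formula, they are smooth from $\cA$ to $\cA$.

\begin{lemma}\label{lem:wp}
The operators $\sB:\cU\to\cA$ and $\sS:\cA\to\cA$ are bounded, and $I-\sS V$ is invertible on $\cA$ for each $V\in\cA$. The set $\cO$ is open, and $u\mapsto y_u$ is smooth from $\cO$ to $\cA$.
\end{lemma}

\begin{proof}
The kernels of $\sB$, $\sS$ and of the Dirichlet semigroup $e^{t\Delta}$ are nonnegative, and invariant under time translations and under $O(d)$. An invariant nonnegative kernel on the sphere acts on $H^k$ with norm at most its mass. Put $|y|_{p,\lambda}=\sup_r\|e^{-\lambda t}y\|_{L^p(0,T;H^k)}$. Minkowski's inequality and the maximum principle give
\[
|\sB u|_{p,0}\le\|u\|_{L^p(0,T;H^k)},\qquad|\sS q|_{p,\lambda}\le\lambda^{-1}|q|_{p,\lambda},\qquad|e^{t\Delta}v|_{\infty,0}\le\sup_r\|v\|_{H^k}.
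\]
Since $\p_t\sB u=\sB\p_tu$ and $\p_t\sS q=\sS\p_tq+e^{t\Delta}q(0)$, the operators are bounded.

Let $u\in\cO$. After truncation of $f$ outside the range of $y_u$, the iterates $y_{j+1}=\sB u+\sS f(y_j)$, starting from $0$, converge uniformly to $y_u$. By \eqref{moser}, they are bounded for $|\cdot|_{\infty,\lambda}$ if $\lambda$ is large. Differentiating in $t$, we then obtain
\[
|\p_ty_{j+1}|_{2,\lambda}\le C+C\lambda^{-1}|\p_ty_j|_{2,\lambda}\qquad\text{for all }\lambda\ge1.
\]
Hence the iterates are bounded in $\cA$, and $y_u\in\cA$. The same two steps, applied to $y_{j+1}=q+\sS(Vy_j)$ with $q\in\cA$, show that $I-\sS V$ is onto. It is injective by Gronwall's lemma. The implicit function theorem, applied to $y=\sB u+\sS f(y)$, completes the proof.
\end{proof}

Let $Z$ range over the products of at most $k$ rotation fields $x_i\p_j-x_j\p_i$, including the empty product. Put
\[
\|w\|_k^2=\sum_Z\|Zw\|^2,\qquad[w]=\|\rho\,\p_tw\|_k .
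\]
Let $\cW$ be the Hilbert space of the functions $w$ with $[w]<\infty$ and $w(T)=0$. As $\rho$ is radial and nondecreasing in $t$, they satisfy
\begin{equation}\label{pointwise}
\rho(t,r)\|w(t,r\,\cdot)\|_{H^k}\le s^{1/2}\|(\rho\,\p_tw)(\cdot,r\,\cdot)\|_{L^2(0,T;H^k)}.
\end{equation}
Using this for the term $w\,\p_tV$ in the Leibniz rule, and integrating in $r$, we get
\begin{equation}\label{ideal}
[Vw]\le C\|V\|_\cA[w],\qquad V\in\cA,\ w\in\cW .
\end{equation}
The same holds, uniformly in $\e$, for the seminorm $[\,\cdot\,]_\e$ defined with $\rho_\e$. Thus the Banach space
\[
\cB:=\{w\in\cA\cap\cW;\ w(0)=0\}
\]
is an ideal of $\cA$, and the product $\cA\times\cB\to\cB$ is continuous.

For $V\in\cA$, let $\sB_V=(I-\sS V)^{-1}\sB$ and $\cN_V=\{u\in\cU;\ (\sB_Vu)(T)=0\}$. Let $\cM_V$ be the orthogonal complement of $\cN_V$ in $\cU$. The next lemma is the counterpart of Theorem \ref{thm:null} in these spaces.

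\begin{lemma}\label{lem:reg}
Let $V\in\cA$.
\begin{enumerate}
\item Any null trajectory $w$ of \eqref{lin} with $u\in\cU$ and $q\in\cB$ belongs to $\cB$, and $\|w\|_\cB\le C(\|u\|_\cU+\|q\|_\cB)$.
\item For each $q\in\cB$, there is a unique control $\cK_Vq\in\cM_V$ that produces a null trajectory $\cG_Vq$ of \eqref{lin}. The operators $\cK_V:\cB\to\cM_V$ and $\cG_V:\cB\to\cB$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{lem:wp} gives the bound in $\cA$. The function $Vw+q$ vanishes at $t=0$ and $t=T$. Therefore
\[
\p_tZw=\sB(\p_tZu)+\sS(\p_tZ(Vw+q)),
\]
and $\p_tZw=\Delta Zw+Z(Vw+q)$ vanishes at $t=T$. So \eqref{decay} applies to $\p_tZw$. Splitting $Q$ according to whether $s_\e\le s_1$ or not, we find for $\e\le1$
\[
[w]_\e\le C\big(\|u\|_\cU+[q]+s_1[Vw]_\e\big)+C(s_1)\|Vw\|_\cA .
\]
By \eqref{ideal}, the term $s_1[Vw]_\e$ is absorbed for small $s_1$. Then let $\e\to0$.

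(2) It suffices to find one control in $\cU$ that produces a null trajectory. Indeed, we then project it on $\cM_V$, and the bounds follow from the closed graph theorem and (1).

By uniqueness, the operators $\cK$ and $\cG$ of Theorem \ref{thm:null} commute with rotations, hence with each $Z$. For $q\in\cW$, put
\[
(\mathcal Jq)(t)=-\int_t^T\cG(\p_tq)(t')\,dt'.
\]
Integrating the equation of $\cG(\p_tq)$ over $(t,T)$, we see that $P\mathcal Jq=q$. The boundary value of $\mathcal Jq$ is $-\int_t^T\cK(\p_tq)$, which lies in $H^1(0,T;H^k)$. By \eqref{source},
\[
[\mathcal Jq]\le C_0\|s^{1/2}\rho\,\p_tq\|_k .
\]
Let $\delta<T$, and let $\vartheta(s)$ be a cutoff equal to $1$ for $s\le\delta/2$ and to $0$ for $s\ge\delta$, with $|\vartheta'|\le C/\delta$. By \eqref{pointwise}, $\|\rho\vartheta'w\|_k\le C[w]$. With \eqref{ideal}, this gives
\[
[\mathcal J(\vartheta Vw)]\le C\delta^{1/2}\|V\|_\cA[w].
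\]
For small $\delta$ we can thus solve $w=\mathcal J(q+\vartheta Vw)$ in $\cW$.

The function $\vartheta w$ vanishes at $t=0$ and $t=T$, and its boundary value is in $\cU$. The error $q-(P-V)(\vartheta w)$ is in $L^2(Q)$ and vanishes for $s\le\delta/2$. By Lemma \ref{lem:smooth}, the solution of \eqref{lin} with this source and zero initial state is driven to $0$ by a control in $H_0^{k+1}((T-\delta/2,T)\times\p\Omega)\subset\cU$. Adding this solution to $\vartheta w$ gives the required trajectory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: moving along a fiber.} Let $u_1,u_2\in\cO$ satisfy $E(u_1)=E(u_2)$, and let $y_1,y_2$ be their trajectories. For $y,w\in\cA$, we have
\begin{equation}\label{factor}
f(y+w)-f(y)=w\int_0^1\p_yf(y+\tau w)\,d\tau,
\end{equation}
and the integral depends smoothly on $(y,w)$ in $\cA$. By Lemma \ref{lem:reg} (1), $\bar w:=y_2-y_1$ belongs to $\cB$. Let $V=\p_yf(y_2)$ and
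\[
R(u,w)=\big(f(y_u+\bar w+w)-f(y_u)\big)-\big(f(y_2)-f(y_1)\big)-Vw .
\]
Since $\cB$ is an ideal, \eqref{factor} shows that $R$ is smooth from $\cO\times\cB$ to $\cB$. Moreover $R(u_1,0)=0$ and $\p_wR(u_1,0)=0$. By the implicit function theorem, the equation
\[
w=\sB_Vn+\cG_VR(u,w)
\]
has a unique small solution $w(u,n)\in\cB$, which is smooth in $(u,n)\in\cO\times\cN_V$ near $(u_1,0)$. The function $y_u+\bar w+w(u,n)$ is a bounded solution of \eqref{S1}--\eqref{S3}, with control
\[
\Lambda(u,n)=u+u_2-u_1+n+\cK_VR(u,w(u,n)).
\]
We have built a smooth map $\Lambda$ such that
\begin{equation}\label{transport}
\Lambda(u_1,0)=u_2,\qquad E(\Lambda(u,n))=E(u).
\end{equation}

\emph{Step 2: a local normal form.} Take $u_1=u_2=\bar u$. Then $R(u,0)=0$, so that $w(u,0)=0$ and $\Lambda(u,0)=u$. Also, $\p_n\Lambda(\bar u,0)$ is the inclusion of $\cN_V$. Hence
\[
\Theta(\mu,n):=\Lambda(\bar u+\mu,n)
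\]
is a diffeomorphism from a product $U\times U'$ of small balls of $\cM_V$ and $\cN_V$ onto a neighborhood of $\bar u$. It satisfies
\begin{equation}\label{normal}
E(\Theta(\mu,n))=\iota(\mu):=E(\bar u+\mu).
\end{equation}

We claim that, for $U$ small, $\iota$ is injective and has injective differential. Suppose that $\iota(\mu_1)=\iota(\mu_2)$. The difference $w$ of the two trajectories is a null trajectory of $Pw=Ww$, where $\|W-V\|_\cA$ is small. By Lemma \ref{lem:reg} (1), $w\in\cB$. Its control $\mu_1-\mu_2$ lies in $\cM_V$, so Lemma \ref{lem:reg} (2) gives $w=\cG_V((W-V)w)$. Thus $w=0$ and $\mu_1=\mu_2$. The same argument with $W=\p_yf(y_{\bar u+\mu})$ shows that $\iota'(\mu)$ is injective.

\emph{Step 3: the atlas.} Give $\cR$ the quotient topology. It is Hausdorff, because the inclusion into $L^\infty(\Omega)$ is continuous. By \eqref{transport}, $E^{-1}(E(\cO'))$ is open for each open set $\cO'\subset\cO$, so $E$ is an open map. By \eqref{normal}, $\iota$ is then a homeomorphism from $U$ onto an open subset of $\cR$.

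The map $\iota^{-1}\circ E$ is smooth on the whole of $E^{-1}(\iota(U))$. Indeed, let $E(u_1)=\iota(\mu)$, and apply Step 1 to $u_1$ and $u_2=\bar u+\mu$. Near $u_1$, the map $\iota^{-1}\circ E$ is the first component of $\Theta^{-1}\circ\Lambda(\cdot,0)$.

It follows that the charts $\iota$, for $\bar u\in\cO$, have smooth transition maps. By \eqref{normal}, $E$ is a submersion, which proves (1). By Step 2, the inclusion into $L^\infty(\Omega)$ is smooth with injective differential. As $E$ is a submersion, this differential maps $T_{E(u)}\cR$ onto the range of $E'(u):\cU\to L^\infty(\Omega)$. That range is the reachable space of the linearized equation, which proves (2).
\end{proof}

\appendix
\section{Two controllability lemmas}

The first lemma is essentially known \cite{FI,FCZ}. We recall the argument under our assumptions.

\begin{lemma}\label{lem:traj}
Assume \eqref{Lip}. Let $y$ solve \eqref{S1}--\eqref{S2} on $(t_1,T)$ with control $u$, and let $y_1\in H^{-1}(\Omega)$. There is a control $u'$ that drives the equation from $y_1$ at time $t_1$ to $y(T)$ at time $T$, with $\|u'-u\|_{L^2}\le C\|y_1-y(t_1)\|_{H^{-1}}$ and $C=C(d,T,t_1,L)$.
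\end{lemma}

\begin{proof}
Let $w_1=y_1-y(t_1)$, and define $N$ and $V_\eta$ as in \eqref{Veta} with $f$ in place of $f_\delta$. To $w\in L^2((t_1,T)\times\Omega)$, associate the set of the solutions of $Pv=V_\eta(w)v$ that go from $w_1$ to $0$ with a control of norm at most $C\|w_1\|_{H^{-1}}$. By \eqref{dual} and \eqref{obs}, this convex set is nonempty if $C$ is large. The set-valued map has a closed graph, and its values lie in a fixed compact set. Kakutani's theorem gives a fixed point. Letting $\eta\to0$ along a subsequence, we obtain a solution of $Pw=N(w)$ going from $w_1$ to $0$. Then $y+w$ is the required trajectory.
\end{proof}

The second lemma uses an iteration in time, as in \cite{Mi}.

\begin{lemma}\label{lem:smooth}
Let $V\in L^\infty(Q)$, $0\le t_1<T$ and $n\ge1$. The equation $Py=Vy$ can be driven from any $y(t_1)\in H^{-1}(\Omega)$ to $y(T)=0$ by a control in $H^n_0((t_1,T)\times\p\Omega)$.
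\end{lemma}

\begin{proof}
By duality, we must bound $\|\varphi(t_1)\|_{H^1_0}$ for the solutions of \eqref{adj} such that $\p_\nu\varphi$ has norm at most $1$ in $H^{-n}((t_1,T)\times\p\Omega)$. Let $(t,t+\ell)\subset(t_1,T)$, and let $\vartheta$ be a rescaled cutoff supported in this interval and equal to $1$ on its middle third. By maximal regularity and the trace theorem, we have on $\R\times\p\Omega$
\[
\|\vartheta\p_\nu\varphi\|_{H^{1/4}}\le C\ell^{-1}\|\varphi(t+\ell)\|_{H^1_0},\qquad\|\vartheta\p_\nu\varphi\|_{H^{-n}}\le C\ell^{-n}.
\]
Interpolation and \eqref{obs} give
\[
\|\varphi(t)\|_{H^1_0}\le e^{C/\ell}\|\varphi(t+\ell)\|_{H^1_0}^\theta,\qquad\theta=\frac{4n}{4n+1}.
\]
Divide $(t_1,T)$ into consecutive intervals of lengths $\ell_j=c\,\theta^{j/2}$, $j\ge0$, and iterate. As $\varphi$ is bounded in $H^1_0$, we obtain $\|\varphi(t_1)\|_{H^1_0}\le\exp(C\sum_j\theta^j/\ell_j)<\infty$.
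\end{proof}

\section{Necessity of the analyticity of the nonlinearity}

We eliminate $f$ by a partial hodograph transform (see \cite{KN}), and we estimate derivatives against powers of a cutoff, following K.~Kato \cite{Ka}.

\begin{proof}[Proof of Proposition \ref{prop4}]
The solution is smooth up to $t=T$. After a translation, a rotation and an affine change of $y$, we may assume that $(T,x_0)=(0,0)$, $y(0,0)=0$ and $\nabla y(0,0)=(0,\dots,0,1)$. Write the level set $\{y=\eta\}$ as $x_d=\eta+\xi(t,x',\eta)$, and take $p=(x',\eta)$ as the new space variable. Applying $P$ to the identity $x_d=y+\xi(t,x',y)$, we get
\begin{equation}\label{hodo}
f(\eta)=\frac{\sum a_{ij}(\nabla\xi)\p_{ij}\xi-\p_t\xi}{1+\p_\eta\xi},
\end{equation}
where the $a_{ij}$ are analytic near $0$ and $a_{ij}(0)=\delta_{ij}$. The function $\xi(0,\cdot)$ is analytic. So it suffices to prove that $c:=\p_t\xi$ is analytic in $\eta$ at $t=0$.

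Differentiating \eqref{hodo} in $t$ gives
\begin{equation}\label{eqc}
Pc=\mathcal F(\nabla\xi,\nabla^2\xi,c,\nabla c,\nabla^2c),
\end{equation}
where $\mathcal F$ is analytic near $0$, vanishes there to second order, and \emph{does not depend on $f$}. This equation is invariant under $\xi\mapsto r^{-1}\xi(r^2t,rp)$. Since $\xi$ and $\nabla\xi$ vanish at the origin, we may assume the following, for any given $\e>0$:
\begin{itemize}
\item $\xi$ is smooth on $\mathcal Z=[-1,0]\times\{|p|\le1\}$, and $\|\xi\|_{C^5(\mathcal Z)}\le\e$;
\item $\xi(0,\cdot)$ is holomorphic and bounded by $\e$ in the complex ball of radius $3$.
\end{itemize}

Let $\|\cdot\|_*$ be the parabolic H\"older norm on $\mathcal Z$ with exponent $1/2$ in space, and let $\chi=(1+t)(1-|p|^2)$. For $J\ge2$ and $0\le\lambda\le1$, put
\[
|v|_\lambda=\sum_{j=0}^J\frac{\lambda^j}{j!}\|\chi^j\p_\eta^jv\|_*,\qquad n_j=\sum_{|\alpha|\le2}\|\chi^j\p_\eta^j\p_p^\alpha c\|_*,\qquad N(\lambda)=\sum_{j=0}^J\frac{\lambda^j}{j!}n_j .
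\]
By the Leibniz rule, $|\cdot|_\lambda$ is submultiplicative. The constants below do not depend on $J$, $\lambda$ or $\e$.

We have $n_0+n_1\le C\e$. For $j\ge2$, the function $\chi^j\p_\eta^jc$ vanishes on the parabolic boundary of $\mathcal Z$. The Schauder estimate \cite{LSU}, after expanding the commutators with $\chi^j$, gives
\[
n_j\le C\big(jn_{j-1}+j(j-1)n_{j-2}+\|\chi^j\p_\eta^jPc\|_*\big).
\]
Summing, we obtain
\begin{equation}\label{N1}
N(\lambda)\le C\e+C\lambda N(\lambda)+C|Pc|_\lambda .
\end{equation}

Next, $\xi(t)=\xi(0)-\int_t^0c$. We have $\chi^j\int_t^0v=I_j(\chi^jv)$, where
\[
I_jv(t)=\int_t^0\Big(\frac{1+t}{1+t'}\Big)^jv(t')\,dt'.
\]
For $j\ge2$, we have $|I_jv|\le\frac{1+t}{j-1}\sup|v|$, and hence $|\p_tI_jv|\le3\sup|v|$. As $I_j$ commutes with spatial differences, these operators are uniformly bounded for $\|\cdot\|_*$. Using Cauchy's estimates for $\xi(0,\cdot)$, we get, for $\lambda\|\chi\|_*\le1/2$,
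\begin{equation}\label{N2}
|\nabla\xi|_\lambda+|\nabla^2\xi|_\lambda\le C(\e+N(\lambda)).
\end{equation}

Expand $\mathcal F$ in a power series. By \eqref{eqc}--\eqref{N2}, there are $\lambda_0,N_0>0$ such that
\[
N(\lambda)\le C\e+C(\e+N(\lambda))^2\qquad\text{whenever }\lambda\le\lambda_0\text{ and }\e+N(\lambda)\le N_0 .
\]
The function $N$ is continuous, and $N(0)\le C\e$. For small $\e$, it follows that $N(\lambda_0)\le C\e$ for every $J$. Hence $|\p_\eta^jc(0,p)|\le C\,j!\,(2/\lambda_0)^j$ for $|p|\le1/2$ and all $j$. By \eqref{hodo}, $f$ is analytic near $0$.
\end{proof}

\end{document}
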